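\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{booktabs,tabularx,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\SCC}{\operatorname{SCC}}
\newcommand{\softO}{\widetilde O}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Root}{\textnormal{\textsc{Root}}}
\newcommand{\Pair}{\textnormal{\textsc{Pair}}}
\newcommand{\FAIL}{\textnormal{\textsc{Fail}}}
\newcommand{\cK}{\mathcal K}

\title{Optimal-Size Strong Connectivity Preservers\\
under Two Edge Failures without Matrix Multiplication}
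\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-edge-failure strong connectivity preserver of a directed graph is a
spanning subgraph whose strongly connected components agree with those of
the graph whenever at most two edges are deleted. Lee and Fan~\cite{lf}
construct one with the optimal $O(N\log N)$ edges on $N$ vertices in
$\softO(N^{(\omega+3)/2+\varepsilon})$ randomized time, where $\omega$ is
the matrix multiplication exponent. Their proof combines determinant
encodings of flows, dynamic matrix inverses, and a range data structure on
dominator trees. We give a short combinatorial proof of their theorem. Our
algorithm uses only graph searches and randomly chosen vertices. It takes
$O(N^{5/2}\log^2N)$ time and $O(N^2)$ space, which improves their time
bound for every possible value of $\omega$.
\end{abstract}

\section{Introduction}\label{sec:intro}

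A dense directed graph can break into strongly connected components in
many ways when two of its edges fail. One sparse subgraph reproduces all
of these outcomes. This paper shows that such a subgraph can be found in
subcubic time by elementary means.

Let $G=(V,E)$ be a simple directed graph on $N$ vertices, in which
opposite edges may occur. Write $\SCC(X)$ for the partition of a graph $X$
into strongly connected components (SCCs). A spanning subgraph
$H\subseteq G$ is a \emph{$k$-edge-failure SCC preserver} if
\begin{equation}\label{eq:definition}
 \SCC(H-F)=\SCC(G-F)\qquad\text{for all }F\subseteq E\text{ with }|F|\leq k,
\end{equation}
where $H-F$ ignores the edges of $F$ outside $H$. Our case is $k=2$. A
\emph{failure set} is a set $F$ of at most two edges, and a
\emph{failure SCC} is an SCC of $G-F$ for some failure set $F$.

\subsection{Prior bounds and the question they leave}

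Georgiadis, Italiano, and Parotsidis~\cite{gip} handle one failure with
$O(N)$ edges in linear time. Baswana, Choudhary, and Roditty
(BCR)~\cite{bcr} preserve reachability from one root under $k$ failures
with $2^kN$ edges. Their algorithm takes $O(2^k|E|N)$ time, which is cubic
on dense graphs. For all SCCs under two failures, Chakraborty and
Choudhary~\cite{cc} obtained $\softO(N^{3/2})$ edges. Hoppenworth,
Saranurak, and Wang (HSW)~\cite{hsw} reduced the size to $O(N\log N)$ for
every fixed $k$.

Lee and Fan~\cite[Theorem 1.1]{lf} reach this size in subcubic time for
$k=2$; see Table~\ref{tab:prior}. An independent example shows that the
size is optimal~\cite[Theorem 1.2]{lf}, and Appendix~\ref{sec:lower}
recalls it. Their construction is the only subcubic one we know. It
answers flow queries by determinants over an extension field and maintains
the inverse matrices under edge deletions. It also builds a terminal
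hierarchy, using a range data structure over $\softO(N^2)$ component
records~\cite[Sections 4--6 and Appendices B--D]{lf}. Does subcubic time
require these tools? We show that it requires none of them.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Result & Output edges & Construction time\\
\midrule
Chakraborty and Choudhary~\cite{cc} & $\softO(N^{3/2})$ & Polynomial\\
HSW~\cite{hsw} & $O(N\log N)$ & Polynomial\\
Lee and Fan~\cite{lf} & $O(N\log N)$ & $\softO(N^{(\omega+3)/2+\varepsilon})$, randomized\\
This paper, Theorem~\ref{thm:main} & $O(N\log N)$ & $O(N^{5/2}\log^2N)$, randomized\\
\bottomrule
\end{tabular}
\caption{Constructions of SCC preservers for two edge failures.}
\label{tab:prior}
\end{table}

\subsection{Our result}

Time and space are measured on a RAM with $O(\log N)$-bit words and access
to fair random bits.

\begin{theorem}[Construction]\label{thm:main}
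For every fixed $c>0$ there is a randomized algorithm with the following
guarantees on simple directed graphs with $N\geq2$ vertices. Every
execution takes $O(N^{5/2}\log^2N)$ time and $O(N^2)$ space, and outputs
$\FAIL$ or a spanning subgraph with $O(N\log N)$ edges. The output is a
two-edge-failure SCC preserver with probability at least $1-N^{-c}$.
\end{theorem}

Over every field we have $\omega\geq2$, and hence $(\omega+3)/2\geq5/2$.
Theorem~\ref{thm:main} therefore implies \cite[Theorem 1.1]{lf} for every
choice of $c$, $\varepsilon$, and base field. With the bound
$\omega\leq9/4$ used in~\cite{lf}, the earlier exponent is
$21/8+\varepsilon$. Both algorithms are Monte Carlo. The constant in our
edge bound is larger than that of~\cite{lf}, and we have not tried to
reduce it.

\subsection{Prior techniques and our contributions}

The only results we use without proof are the basic theory of augmenting
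paths and minimum cuts~\cite{ff} and the linear-time computation of
SCCs~\cite{tarjan}. Several ideas do come from earlier work, and
Table~\ref{tab:provenance} records them. As in~\cite{hsw,lf}, the overall
plan is to spend $O(N)$ edges on each of $O(\log N)$ levels.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.12}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.15\textwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Ingredient & Idea from prior work & Additional argument here\\
\midrule
Pair preservers &
Two maximally disjoint paths and earliest detours between them, from
Chakraborty, Chatterjee, and Choudhary~\cite[Section 1.4]{ccc}. The
interrupted search for bridges of Cairo et al.~\cite{cairo}. &
Two search forests hold all the detours, giving indegree four in linear
time (Section~\ref{sec:pair}).\\[3pt]
Rooted preservers &
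BCR's restriction of incoming edges one vertex at a
time~\cite[Lemma 7]{bcr}. Sampling to hit long paths, from Ullman and
Yannakakis~\cite{uy}. &
Edges are added before each restriction, giving a Bellman--Ford step for
all failure sets at once (Section~\ref{sec:rooted}).\\[3pt]
Labels &
Important separators~\cite{marx}, HSW's cut
containers~\cite[Lemma 4.1]{hsw}, and their two-failure form with
anchors~\cite[Section 4.4]{lf}. &
The separator is constant on a failure SCC and can be computed in a sparse
subgraph (Section~\ref{sec:labels}).\\[3pt]
Regions &
Strongly connected sets behind important separators, and their bounded
overlap~\cite[Section 2]{asw}. Guard sets, as in directed
tree-width~\cite{jrst}. &
Constantly many roots per region leave disjoint children
(Section~\ref{sec:children}). Five anchors give balance
(Section~\ref{sec:balance}).\\
\bottomrule
\end{tabularx}
\caption{Earlier ideas and their use. Every statement needed from this
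table is proved below.}
\label{tab:provenance}
\end{table}

The closest relative of our decomposition is due to Anand, Saranurak, and
Wang~\cite{asw}, who use it for rooted flow augmentation. They contract a
random sample into the root and take the maximal strongly connected sets
behind important separators. They then split these sets into subfamilies
of disjoint sets and recurse on a random subfamily. A preserver must serve
all failure SCCs at once, in both orientations. We therefore keep every
set and remove the overlaps by adding rooted preservers.

\section{Technical overview}\label{sec:overview}

\subsection{Guarded regions give the recursion}

Take at most five vertices, called anchors, and preserve reachability from
and to each of them. This protects every failure SCC that contains an
anchor. Any other failure SCC is cut off from each anchor in at least one
direction. For each of the at most 32 choices of directions, label a
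vertex by its farthest small cuts toward the anchors. All vertices of the
failure SCC receive the same label, so grouping by labels gives regions
that contain the remaining failure SCCs.

A strongly connected set can cross the border of a region only by passing
through one of four guard vertices, which are endpoints of the label
edges. This fact has two uses. Rooting at nearby guards protects the
failure SCCs that cross a border, so we can recurse on disjoint sets.
Also, if a region is too large, we make its guards anchors. The next large
region is then nested inside it, and $O(\log N)$ such exchanges give
balance. These two arguments replace the terminal set, terminal monitor,
and source lists of~\cite{lf}.

\subsection{Bellman--Ford rounds give the running time}

It remains to preserve reachability from one root in an $n$-vertex graph.
The passes of~\cite{bcr,lf} start from the dense graph and prune one
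vertex at a time, so they solve $\Theta(n)$ dense flow problems. We work
in a sparse subgraph instead. To refresh a vertex, we add all its original
incoming edges and at once prune them back to four. In a subgraph with
$O(n)$ edges this takes $O(n)$ time. Under every failure set, a refresh
loses no reachable vertex and relaxes all edges into the refreshed vertex.

A round of $n$ refreshes thus advances reachability by one edge in
$O(n^2)$ time. If we start with preservers from the root to
$\softO(\sqrt n)$ random vertices, then $\lceil\sqrt n\,\rceil$ rounds
suffice. This replaces the matrix data structure of~\cite{lf}.

\section{The recursive construction}\label{sec:recursive}

This section assembles the preserver from balanced covers and rooted
preservers. Sections~\ref{sec:cover} and~\ref{sec:time} construct these
two objects.

\subsection{The recursive task and cover requirements}\label{sec:requirements}

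From now on, $G$ is the graph at one recursion node and has $n$ vertices,
while $N$ refers to the input. The graph $G$ need not be strongly
connected. A nonempty vertex set $S$ is \emph{strong} if the induced graph
$G[S]$ is strongly connected. If $C$ is an SCC of $G-F$, then $G[C]-F$ is
strongly connected, so $C$ is strong. We write $X^{\rev}$ for a graph $X$
with all edges reversed.

A subgraph $H\subseteq X$ is a \emph{rooted preserver} at $s$ if, for
every failure set $F$, the vertex $s$ reaches the same vertices in $H-F$
as in $X-F$. The call $\Root(X,s)$ runs the algorithm of
Proposition~\ref{prop:rooted} on $X$ and on $X^{\rev}$, and returns the
union of the two outputs in the orientation of $X$. It always returns at
most $8|V(X)|$ edges. The call is \emph{correct} if both outputs are
rooted preservers. Its result then preserves reachability from and to $s$
under every failure set.

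Let $R$ be a nonempty set of at most five vertices, called
\emph{anchors}. A \emph{cover} for $R$ is a list of strong sets disjoint
from $R$, called \emph{regions}. Each region $K$ has a set
$Z(K)\subseteq V(G)$ of at most four \emph{guards}, and we require three
properties.
\begin{description}
\item[Containment.] Every failure SCC disjoint from $R$ lies in a region.
\item[Guarding.] Every strong set that meets a region $K$ and avoids
$Z(K)$ lies in $K$.
\item[Bounded overlap.] Every vertex lies in at most 32 regions.
\end{description}
The cover is \emph{balanced} if every region has at most $n/2$ vertices.

\subsection{Local roots and disjoint children}\label{sec:children}

Order the regions of a cover by nonincreasing size. The \emph{child}
$D(K)$ of a region $K$ consists of its vertices that lie in no earlier
region. The children are pairwise disjoint. The \emph{local roots} of $K$
are the vertices of
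\begin{equation}\label{eq:roots}
 A(K)=K\cap\bigcup_{K':\,K'\cap Z(K)\neq\varnothing}Z(K'),
\end{equation}
where $K'$ ranges over regions. Bounded overlap gives
$|A(K)|\leq4\cdot32\cdot4=512$.

\begin{lemma}\label{lem:children}
Every failure SCC $C$ disjoint from $R$ lies in a region $K$ such that
$C\subseteq D(K)$ or $C\cap A(K)\neq\varnothing$.
\end{lemma}

\begin{proof}
Let $K$ be the first region containing $C$. If $C\not\subseteq D(K)$, then
$C$ meets an earlier region $K'$. Since $C\not\subseteq K'$, guarding
shows that $C$ contains a vertex $z\in Z(K')$. The strong set $K'$ meets
$K$. It is not contained in $K$, because $K'\neq K$ and $|K'|\geq|K|$.
Guarding now shows that $K'$ meets $Z(K)$. Hence $z\in A(K)$.
\end{proof}

\subsection{The recursive algorithm, correctness, and output size}

\begin{algorithm}[Recursive SCC preserver]\label{alg:recursive}
If $n\leq1$, return no edges. Otherwise:
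\begin{enumerate}
\item Use Algorithm~\ref{alg:anchors} to find anchors $R$, a balanced
cover for $R$, and the graph $J=\bigcup_{r\in R}\Root(G,r)$.
\item Compute $\Root(G[K],z)$ for every region $K$ and every $z\in A(K)$.
\item Recurse on $G[D(K)]$ for every region $K$.
\end{enumerate}
Return the union of $J$ and the outputs of Steps 2 and 3. If Step 1
reports $\FAIL$ at any node, the whole algorithm reports $\FAIL$.
\end{algorithm}

\begin{lemma}\label{lem:preservation}
If Step 1 finds a balanced cover at every node and all calls to $\Root$
are correct, then the output is a two-edge-failure SCC preserver.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n\leq1$ being trivial. Let $C$ be an
SCC of $G-F$. The output is a subgraph of $G$, so it suffices to show that
the vertices of $C$ remain mutually reachable in it after deleting $F$. If
$C$ contains an anchor $r$, then $\Root(G,r)$ connects them through $r$.
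Otherwise take $K$ from Lemma~\ref{lem:children}, and recall that $G[C]-F$
is strongly connected. If $C$ contains $z\in A(K)$, then $\Root(G[K],z)$
connects its vertices through $z$. If $C\subseteq D(K)$, the output for
$G[D(K)]$ connects them by induction.
\end{proof}

\begin{lemma}\label{lem:size}
The output has $O(N\log N)$ edges.
\end{lemma}

\begin{proof}
Bounded overlap gives $\sum_K|K|\leq32n$. Steps 1 and 2 therefore
contribute at most $40n+512\cdot8\cdot32n=O(n)$ edges. The nodes at one
depth are vertex-disjoint. By balance, nodes with at least two vertices
occur at no more than $\log_2N$ depths.
\end{proof}

\section{Constructing a balanced cover}\label{sec:cover}

We first associate a cover with every anchor set, and then exchange
anchors until the cover is balanced.

\subsection{Two paths and their bridges}

Let $X$ be a directed graph, possibly with parallel edges, in which $s$
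reaches $t\neq s$. A \emph{bridge} is an edge that lies on every $s$--$t$
path.

\begin{lemma}[cf.~\cite{cairo}]\label{lem:paths}
Give the bridges capacity two and all other edges capacity one. In linear
time we can find the bridges and an integral $s$--$t$ flow of value two.
In particular, we obtain two simple $s$--$t$ paths whose only common edges
are bridges.
\end{lemma}

\begin{proof}
Start with unit capacities, send one unit along a simple $s$--$t$ path,
and search the residual graph from $s$. Suppose the search stops before
reaching $t$. Then every edge leaving the visited set is saturated and no
flow enters this set. Exactly one edge therefore leaves it. This edge is a
bridge, and it lies on the initial path beyond the bridges found earlier.
Raise its capacity to two and resume the same search from its head. When
the search reaches $t$, augment. Every bridge has now been found, since
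each carries two units. Decompose the flow and discard its cycles to
obtain the paths.
\end{proof}

\subsection{Labels and regions}\label{sec:labels}

Fix a possibly empty set $Y\subseteq V(G)$. A \emph{separator} of a vertex
$v$ is a failure set $F$ such that $v$ reaches no vertex of $Y$ in $G-F$.
A \emph{label} of $v$ is an inclusion-minimal separator $L$ such that
\begin{equation}\label{eq:label}
 \text{for every separator $F$ of $v$, no head of an edge of $L$ is
 reachable from $v$ in $G-F$.}
\end{equation}

\begin{lemma}\label{lem:label-exists}
Every vertex that has a separator has a label. Suppose a spanning subgraph
$J\subseteq G$ preserves reachability to $Y$ under every failure set.
Given $J$ and $v$, we can find a label of $v$, or determine that $v$ has
no separator, in $O(n+|E(J)|)$ time.
\end{lemma}

\begin{proof}
The first claim follows from the second with $J=G$. By hypothesis, $v$ has
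the same separators in $J$ as in $G$. If $v\in Y$, it has none. If $v$
cannot reach $Y$, then $\varnothing$ is a label. Otherwise merge $Y$ into
one vertex $t$ of $J$, and apply Lemma~\ref{lem:paths} from $v$ to $t$. A
minimal separator consists of one bridge or two nonbridges, so it has
capacity two.

Let $T$ be the set of vertices that reach $t$ in the residual graph. If
$v\in T$, every cut has capacity at least three, and there is no
separator. Otherwise the flow is maximum and $T$ is the sink side of a
minimum cut. The set $L$ of edges of $J$ entering $T$ has capacity two, so
it is a minimal separator. Moreover, $T$ lies in the sink side of every
minimum cut, since no residual edge enters such a side.

It suffices to check~\eqref{eq:label} for a minimal separator $F$. The
vertices that reach $t$ in $J-F$ form a set entered only by edges of $F$.
This set is the sink side of a minimum cut, so it contains $T$. Thus every
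head of an edge of $L$ reaches $Y$ in $J-F$, and hence in $G-F$. As $v$
does not reach $Y$ in $G-F$, it reaches none of these heads.
\end{proof}

\begin{lemma}\label{lem:label-constant}
Let $F$ be a separator of $v$, and let $u$ lie in the SCC of $v$ in $G-F$.
Then every label of $u$ equals every label of $v$. In particular, a vertex
has at most one label.
\end{lemma}

\begin{proof}
The set $F$ is also a separator of $u$, so the hypothesis is symmetric.
For $x\in\{u,v\}$, let $L_x$ be a label of $x$, and let $W_x$ be the set
reachable from $x$ in $G-L_x$. By minimality, $L_x$ is exactly the set of
edges of $G$ leaving $W_x$. It therefore suffices to prove
$W_v\subseteq W_u$.

By~\eqref{eq:label} for $v$, the common SCC of $u$ and $v$ in $G-F$
contains no head of an edge of $L_v$. Thus $u$ and $v$ are mutually
reachable in $G-L_v$. It follows that $u$ reaches exactly $W_v$ in
$G-L_v$, and that $L_v$ is a separator of $u$. By~\eqref{eq:label} for
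$u$, the set $W_v$ contains no head of an edge of $L_u$. All paths from
$u$ in $G-L_v$ therefore avoid $L_u$, which gives $W_v\subseteq W_u$.
\end{proof}

Write $\ell^+_Y(v)$ for the label of $v$ when it exists, and $\ell^-_Y(v)$
for its label in $G^{\rev}$. Given anchors $R$, do the following for each
$Y\subseteq R$. Group the vertices $v$ for which both entries of
\[
 \bigl(\ell^+_Y(v),\ \ell^-_{R\setminus Y}(v)\bigr)
\]
exist into \emph{classes} according to this pair. Take the SCCs of the
subgraph induced by each class as regions. As the guards of such a region,
take one endpoint of each of the at most four edges in the pair. Let
$\cK(R)$ list the regions obtained from all $Y$. They depend only on $G$
and $R$.

\begin{lemma}\label{lem:cover}
The list $\cK(R)$ is a cover for $R$. Given
$J=\bigcup_{r\in R}\Root(G,r)$ from correct calls, it can be computed in
$O(n^2)$ time.
\end{lemma}

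\begin{proof}
For each $Y$, an anchor lacks one of the two labels, so regions avoid $R$.
The regions for one $Y$ are disjoint, and there are at most 32 sets $Y$.
This gives bounded overlap.

For containment, let $C$ be an SCC of $G-F$ disjoint from $R$. Let $Y$
consist of the anchors that $C$ cannot reach in $G-F$. Every other anchor
is reachable from $C$ and lies outside $C$, so it cannot reach $C$ in
$G-F$. By Lemmas~\ref{lem:label-exists} and~\ref{lem:label-constant}, both
labels exist and are constant on $C$. The strong set $C$ thus lies in one
class, and hence in one region.

For guarding, let $K$ arise from $Y$, and let a strong set $S$ contain
$v\in K$ and avoid $Z(K)$. Then $G[S]$ contains no edge of the separator
$\ell^+_Y(v)$, so $S$ lies in the SCC of $v$ in $G-\ell^+_Y(v)$. By the
same two lemmas, $\ell^+_Y$ exists and is constant on $S$. The same holds
for $\ell^-_{R\setminus Y}$. Thus $S$ lies in the class of $v$, and hence
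in $K$.

Finally, $J$ has at most $40n$ edges, so each label takes $O(n)$ time.
Forming the classes and their SCCs takes $O(n^2)$ time for each $Y$.
\end{proof}

\subsection{Anchor exchanges and balance}\label{sec:balance}

All sampling uses the parameter
\begin{equation}\label{eq:lambda}
 \lambda=\lceil2(c+24)\ln N\rceil.
\end{equation}
To draw a \emph{random vertex} of an $n$-vertex graph, read
$\lceil\log_2n\rceil$ fresh random bits as an integer and reduce it modulo
$n$. Each vertex is drawn with probability at least $1/(2n)$. Hence
\begin{equation}\label{eq:miss}
 \Pr[\text{$q$ random vertices all miss a fixed set of $x$ vertices}]
 \leq e^{-qx/(2n)}.
\end{equation}

\begin{algorithm}[Balanced cover]\label{alg:anchors}
Draw random vertices $r_1,\ldots,r_{4\lambda}$, called \emph{probes}, and
put $Z=\varnothing$. For $i=1,\ldots,4\lambda$:
\begin{enumerate}
\item Put $R=Z\cup\{r_i\}$. Compute $J=\bigcup_{r\in R}\Root(G,r)$, and
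use it to compute $\cK(R)$.
\item If the cover is balanced, return it with $R$ and $J$. Otherwise
choose a region $K_i$ with more than $n/2$ vertices, and replace $Z$ by
$Z(K_i)$.
\end{enumerate}
If no iteration returns, report $\FAIL$.
\end{algorithm}

A \emph{large region} is a set of more than $n/2$ vertices that belongs to
$\cK(R)$ for some anchor set $R$. The \emph{probe event} is that every
large region contains a probe.

\begin{proposition}\label{prop:balance}
The probe event fails with probability at most $(2n)^5e^{-\lambda}$. If it
holds and all calls to $\Root$ are correct, then
Algorithm~\ref{alg:anchors} returns a balanced cover.
\end{proposition}

\begin{proof}
A pair $Y\subseteq R$ is described by five vertices, with repetition
allowed, and one bit for each. There are thus at most $(2n)^5$ pairs, and
each yields at most one large region. The first claim follows
from~\eqref{eq:miss} and a union bound.

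Suppose that all calls are correct and no iteration returns. The regions
$K_i$ and $K_{i+1}$ intersect, since both are large. The strong set
$K_{i+1}$ avoids its anchors, which include $Z(K_i)$. Guarding gives
$K_{i+1}\subseteq K_i$. Since $r_i\notin K_i$ for every $i$, the large
region $K_{4\lambda}$ contains no probe. So the probe event fails.
\end{proof}

\section{Rooted preservers and the running time}\label{sec:time}

We build rooted preservers from preservers for a single pair of vertices,
and then complete the proof of Theorem~\ref{thm:main}.

\subsection{Pair preservers of indegree four}\label{sec:pair}

\begin{lemma}[cf.~{\cite[Section 1.4]{ccc}}]\label{lem:pair}
Given a directed graph $X$ and vertices $s,t$, we can compute in linear
time a subgraph $\Pair(X,s,t)$ of maximum indegree at most four with the
following property. For every failure set $F$, if $s$ reaches $t$ in
$X-F$, then $s$ reaches $t$ in $\Pair(X,s,t)-F$.
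\end{lemma}

\begin{proof}
If $s=t$ or $s$ cannot reach $t$, return no edges. Otherwise take the
paths $P_1,P_2$ of Lemma~\ref{lem:paths}, and let $X'$ be $X$ without
their edges. For each $i\in\{1,2\}$ separately, grow a search forest $T_i$
in $X'$: go through the vertices of $P_i$ in order from $s$, and start a
search from each one that is still unvisited, never revisiting a vertex.
If $x\in P_i$ reaches $y$ in $X'$, then $y$ has been visited by the end of
the turn of $x$. In that case $T_i$ contains a path to $y$ from $x$ or
from an earlier vertex of $P_i$. Return $P_1\cup P_2\cup T_1\cup T_2$.
Each of these four graphs has maximum indegree at most one.

Suppose $s$ reaches $t$ in $X-F$. Then $F$ contains no bridge. If $P_1$ or
$P_2$ survives, we are done. Otherwise $F=\{f_1,f_2\}$, where $f_i$ lies
on $P_i$ and not on the other path. Both forests then survive, and $f_i$
splits $P_i$ into a surviving prefix and a surviving suffix. Let $A$ be
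the vertex set of the two prefixes and $B$ that of the two suffixes.

Take a shortest path in $X-F$ from $A$ to $B$, possibly with no edges, and
let it run from $x$ to $y$. Every surviving edge of $P_1\cup P_2$ has both
ends in $A$ or both ends in $B$, so this shortest path lies in $X'$.
Choose $i$ such that $x$ lies on the prefix of $P_i$. Then $T_i$ contains
a path from that prefix to $y$, and a suffix leads from $y$ to $t$.
\end{proof}

\subsection{Random hubs and refresh rounds}\label{sec:rooted}

\begin{algorithm}[Rooted preserver]\label{alg:rooted}
The input is a simple directed graph $X$ with $n$ vertices and a root $s$.
Put $h=\lceil\sqrt n\,\rceil$.
\begin{enumerate}
\item Draw $2\lambda h$ random vertices, called \emph{hubs}. Let $H$ be
the union of $\Pair(X,s,p)$ over all hubs $p$.
\item Perform $h$ \emph{rounds}, and then return $H$. A round
\emph{refreshes} every vertex $t$ in turn, as follows:
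\begin{enumerate}
\item add to $H$ all edges of $X$ entering $t$;
\item compute $Q=\Pair(H,s,t)$, and delete from $H$ the edges entering $t$
that are not in $Q$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:rooted}
Algorithm~\ref{alg:rooted} always returns at most $4n$ edges, in
$O(\lambda n^{5/2})$ time and $O(n^2)$ space. Its output is a rooted
preserver at $s$ except with probability at most $n^5e^{-\lambda}$.
\end{proposition}

\begin{proof}
Fix a failure set $F$, and call a vertex \emph{reached} if $s$ reaches it
in the current graph $H-F$. We first show that a reached vertex $w$ stays
reached. Only Step 2(b) deletes edges. Take a simple $s$--$w$ path in
$H-F$ just before this step. If the path does not enter $t$, it is
unaffected. If it does, its part after $t$ is unaffected, and its part up
to $t$ can be replaced by a path in $Q-F$, since all of $Q$ is kept.

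It follows that if $(u,t)$ is an edge of $X-F$ and $u$ is reached at the
start of a round, then $t$ is reached at its end. Indeed, Step 2(a) at $t$
puts $(u,t)$ in $H$, and $t$ stays reached afterward.

For every failure set $F$ and every $w$ reachable from $s$ in $X-F$, fix a
simple $s$--$w$ path in $X-F$ before drawing the hubs. There are at most
$n^5$ such paths. By~\eqref{eq:miss}, except with probability
$n^5e^{-\lambda}$, each of them with at least $h$ vertices has a hub among
its last $h$ vertices. Then every fixed path has a suffix of fewer than
$h$ edges that starts at $s$ or at a hub. By Lemma~\ref{lem:pair}, the
start of this suffix is reached after Step 1. Each round advances at least
one edge along the suffix, so $w$ is reached at the end.

Step 1 takes $O(\lambda hn^2)$ time and yields $O(\lambda hn)$ edges. A
refresh takes $O(n+|E(H)|)$ time and leaves at most four edges entering
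$t$. The first round therefore takes $O(\lambda hn^2)$ time. After that,
$H$ has at most $4n$ edges between refreshes, and each round takes
$O(n^2)$ time. For the space bound, process the hubs one at a time and
store each edge of $H$ once.
\end{proof}

\subsection{Global running time and space}\label{sec:global}

The resource bounds hold in every execution. Even if $J$ is incorrect, the
procedure of Lemma~\ref{lem:cover} takes $O(n^2)$ time and produces, for
each $Y$, disjoint sets with at most four guards each. Balance is tested
explicitly. Lemma~\ref{lem:size} and the estimates below use no other
property of the cover.

At a node with $n$ vertices, Algorithm~\ref{alg:anchors} makes at most
$20\lambda$ calls to $\Root$ and takes $O(\lambda^2n^{5/2})$ time. Forming
the children, the local roots, and the induced graphs takes $O(n^2)$ time
from the adjacency matrix. Since $\sum_K|K|^{5/2}\leq32n^{5/2}$, the calls
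at local roots take $O(\lambda n^{5/2})$ time. The nodes at depth $j$ are
vertex-disjoint and have at most $N/2^j$ vertices each. The total time is
therefore
\[
 O\Bigl(\lambda^2\sum_{j\geq0}N\,(N/2^j)^{3/2}\Bigr)=O(N^{5/2}\log^2N).
\]
Process one node at a time, store pending children as vertex lists, and
mark output edges in the adjacency matrix of the input. This takes
$O(N^2)$ space.

\subsection{Success probability}

By Lemma~\ref{lem:preservation} and Proposition~\ref{prop:balance}, the
output is a preserver unless a probe event fails or a call to $\Root$ is
incorrect. Each node and each call uses fresh random bits, so the bounds
of Propositions~\ref{prop:balance} and~\ref{prop:rooted} hold conditional
on all earlier choices. Every execution has at most $N^2$ nodes with two
or more vertices, and each of them makes at most $20\lambda+512\cdot32N$
calls to $\Root$. The error probability is thus at most
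\[
 N^2\bigl((2N)^5+(20\lambda+2^{14}N)\cdot2N^5\bigr)e^{-\lambda}
 \leq2^{16}\lambda N^8e^{-\lambda}
 \leq N^{24}e^{-\lambda/2}
 \leq N^{-c},
\]
where we used $N\geq2$, $\lambda\leq e^{\lambda/2}$,
and~\eqref{eq:lambda}. Together with Lemma~\ref{lem:size} and
Section~\ref{sec:global}, this completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Conclusion}

Graph searches and vertex sampling suffice to construct a two-failure SCC
preserver of optimal size in $\softO(N^{5/2})$ time. Outside its calls to
$\Root$, the algorithm spends only $\softO(N^2)$ time. A near-quadratic
construction of linear-size rooted preservers would therefore give a
near-quadratic construction of SCC preservers. We leave this open, along
with the case of three or more failures. The restriction to two failures
enters in Lemma~\ref{lem:label-exists}, where doubling the bridges makes
every minimal separator a minimum cut, and in Lemma~\ref{lem:pair}, where
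the detours cannot fail.

\section*{Acknowledgment of AI Assistance}

The proofs and text of this paper were produced by Claude (Anthropic).

\appendix
\section{The size lower bound of Lee and Fan}\label{sec:lower}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It lets
the reader check that the size is optimal. The graph, the failure sets,
and the one-failure preserver are all from~\cite[Section 3]{lf}; only the
verification is condensed.

On $\{0,\ldots,N-1\}$, take the forward edges $(x,x+1)$, and a backward
edge $(x,x-2^j)$ whenever bit $j$ of $x$ is one. This graph is strongly
connected and has $\Omega(N\log N)$ edges. For $N=2^d$ it has exactly
$N-1+dN/2$ edges.

\begin{proposition}[{\cite[Theorem 1.2]{lf}}]
A two-edge-failure SCC preserver of this graph contains all its edges. For
$N=2^d$, the graph has a one-edge-failure SCC preserver with at most
$3(N-1)$ edges.
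\end{proposition}

\begin{proof}
The edge $(x,x+1)$ is needed because no other edge leaves
$\{0,\ldots,x\}$. Given a backward edge $(b,a)$ with $b-a=2^j$, fail the
forward edges entering $a$ and leaving $b$, where they exist. The vertices
$a$ and $b$ remain on a common cycle, and every surviving $b$--$a$ path
stays in $[a,b]$. Some edge of such a path drops below the multiple of
$2^j$ in $(a,b]$. Clearing a bit lower than $j$ cannot do this. The edge
therefore has length at least $2^j$, so it is $(b,a)$.

For one failure, the case $d=1$ is trivial, so let $d\geq2$. Keep the
forward edges and two kinds of backward edges: those that clear the lowest
one bit of their tail, and those whose cleared bit is the lowest zero bit
of their head. There are $N-1$ of each kind. The first kind leads from
every vertex down to $0$, and the second from $N-1$ down to every vertex.
All prefixes and suffixes thus stay strongly connected, which handles the
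failure of a forward edge. The two kinds also give two paths from $N-1$ to
$0$, with even and odd interior vertices respectively. One of them
survives the failure of a backward edge, so the subgraph remains strongly
connected.
\end{proof}

\end{document}
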